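\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Random-access networks on bipartite graphs\\ with arbitrary activation exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study queue-based random-access networks on an arbitrary finite bipartite graph with parts $U$ and $V$. A node with queue length $Q$ activates at a rate proportional to $Q^\beta$ in $U$ and to $Q^{\beta'}$ in $V$, and the initial queue lengths are of order $r\to\infty$. Borst, den Hollander, Nardi and Sfragara analyzed the time for the activity to pass from $U$ to $V$ when $\beta'>\beta+1$, and left its law open in the critical regime. We treat all $\beta,\beta'>0$. The transition time, truncated at the time needed to drain the queues in $U$, has order $r^{\Gamma\wedge1}$ for an explicit max-min exponent $\Gamma$. On this scale it converges, in law and with all moments, to a limit that we identify. The limit law holds without truncation if $\Gamma<1$. Outside a finite set of exponents it also does so if $\Gamma=1$, or if $\Gamma>1$ and the traffic is light. For $\beta'>\beta+1$ we find the critical law in closed form, in terms of products of Beta variables. Examples show that exceptional exponents do occur and that the untruncated mean can be infinite.

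\medskip\noindent
\emph{Keywords:} Random-access networks, hard-core dynamics, transition time, stochastic averaging, submodularity.\\
\emph{MSC2020:} 60K25, 60J27, 60K35, 90B18.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends the results of \cite{BdHNS}. Section~\ref{ss:mot} describes the problem and the earlier work, and Section~\ref{ss:model} defines the model. Section~\ref{ss:graph} introduces the combinatorial quantities that govern the answer. Section~\ref{ss:idea} explains the method.

\subsection{Motivation and background}\label{ss:mot}

In a random-access network, servers that are adjacent in an \emph{interference graph} cannot transmit together. When servers with long queues claim the channel at a high rate, the active servers can starve their neighbors for a long time. On a bipartite graph, a basic measure of this effect is the time it takes for the activity to pass from one part to the other.

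Borst, den Hollander, Nardi and Sfragara \cite{BdHNS20} determined this time for complete bipartite graphs and found a subcritical, a critical and a supercritical regime. In \cite{BdHNS} they turned to arbitrary bipartite graphs. There they assume that the activation exponents satisfy $\beta'>\beta+1$. This makes each activation in the second part effectively irreversible, so that the transition follows a greedy algorithm. Conditionally on the network following the algorithm, they give the mean in all three regimes \cite[Theorem 3.3]{BdHNS} and the law in two of them \cite[Theorem 3.5]{BdHNS}. The critical law is left open, one obstacle being that the successive waiting times are dependent.

Smaller gaps between the exponents have been treated when the rates do not depend on the queues. For constant rates, see Nardi, Zocca and Borst \cite{NZB} for grids, and den Hollander, Nardi and Taati \cite{dHNT} for bipartite graphs satisfying isoperimetric hypotheses. Borst, den Hollander, Nardi and Taati \cite{BdHNT} allow deterministic time-varying rates, under such hypotheses and an assumption that excludes deep intermediate traps. For queue-based rates, Ghaderi, Borst and Whiting \cite{GBW} study random fluid limits, and Castiel \cite{Cas} proves a deterministic fluid limit when the activity process mixes fast.

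We impose no isoperimetric hypothesis, no condition on traps, and no relation between $\beta$ and $\beta'$.

\subsection{Mathematical model}\label{ss:model}

The model is that of \cite{BdHNS}. Let $G=((U,V),E)$ be a finite bipartite graph without isolated nodes, and put $S=U\cup V$.

\begin{definition}{\bf [The network]}\\
{\bf (1) Configurations.} The set $X(t)\subseteq S$ of active nodes is an independent set of $G$. We write $1_U$ and $1_V$ for the configurations $U$ and $V$. A node is \emph{blocked} if it has an active neighbor.\\
{\bf (2) Queues.} Work arrives at the nodes according to independent compound Poisson processes with exponential jumps, at mean rate $\rho_w\in(0,c)$ at node $w$. The queue length $Q_w(t)$ decreases at speed $c$ while $w$ is active and $Q_w(t)>0$.\\
{\bf (3) Rates.} Active nodes deactivate at rate $1$. An inactive unblocked node $w$ activates at rate $B_wQ_w(t)^{\beta_w}$.\\
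{\bf (4) Parameters.} Initially $X(0)=1_U$ and $Q_w(0)=\gamma_wr$. The positive constants $(B_w,\beta_w,\rho_w,\gamma_w)$ equal $(B,\beta,\rho_U,\gamma_U)$ on $U$ and $(B',\beta',\rho_V,\gamma_V)$ on $V$. As in \cite{BdHNS}, we assume that
\begin{equation}\label{TUTV}
T_U:=\frac{\gamma_U}{c-\rho_U}<T_V:=\frac{\gamma_V}{c-\rho_V}.
\end{equation}
{\bf (5) Transition time.} We put $\tau=\inf\{t\ge0\colon X(t)=1_V\}$ and $\bar\tau=\tau\wedge T_Ur$.
\end{definition}

Limits are taken as $r\to\infty$. We write $\Rightarrow$ for convergence in law, and w.h.p.\ for ``with probability tending to $1$''. The letters $a,C$ denote positive constants that do not depend on $r$ and may change from line to line.

\subsection{Interference graph}\label{ss:graph}

For $A\subseteq V$ let $N(A)\subseteq U$ be its neighborhood, and let $N_A(v)=N(v)\setminus N(A)$ be the \emph{residual neighborhood} of $v\in V\setminus A$. The greedy algorithm of \cite{BdHNS} starts from $A=\emptyset$ and repeatedly adds a node with a smallest residual neighborhood. The largest size that it meets is
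\begin{equation}
d^*=\max_{A\subsetneq V}\ \min_{v\in V\setminus A}|N_A(v)|.
\end{equation}
Indeed, no step exceeds $d^*$, and if $A$ attains the maximum, then the first node picked outside $A$ has at least $d^*$ residual neighbors. For general exponents we need a finer quantity.

\begin{definition}{\bf [Transition exponent]}
Let $F(A)=\beta|N(A)|-\beta'|A|$ and
\begin{equation}\label{Gamma}
\Gamma=(\beta'-\beta)^++\max_{A\subsetneq V}\ \min_{A=A_0\subset\dots\subset A_n=V}\ \max_{1\le j\le n}\big[F(A_j)-F(A)\big],
\end{equation}
where the minimum runs over the chains that add one node at a time.
\end{definition}

The term $j=1$ gives a lower bound on $\Gamma$, and greedy chains give an upper bound:
\begin{equation}\label{Gd}
\Gamma\ge\beta d^*-(\beta\wedge\beta')\ge0,\qquad\text{and}\qquad \Gamma=\beta(d^*-1)\ \text{ if }\ \beta'\ge\beta d^*.
\end{equation}

\begin{definition}{\bf [Resonance]}
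The pair $(\beta,\beta')$ is \emph{resonant} if $\beta'\le\beta+1$ and both $0$ and $1$ are of the form $k\beta+l\beta'$ with integers $|k|\le|U|$, $|l|\le|V|$, $(k,l)\ne(0,0)$.
\end{definition}

The two linear equations determine $(\beta,\beta')$. Hence each graph has only finitely many resonant pairs, and all of them are rational.

\subsection{Key idea and outline}\label{ss:idea}

We follow the activity and the queues jointly. On the time scale $r^{\Gamma\wedge1}$ the activity jumps between the wells of an energy landscape, at rates that depend on the queues, while the queues move at speeds that depend on the well. For constant rates, such a reduction of a reversible chain to its wells is due to Beltr\'an and Landim \cite{BL}. We handle the feedback from the queues with the perturbed test function method \cite{Kus}; see \cite{CBMSW,FGR} for related fully coupled averaging principles. The uniform smoothness that the method needs comes from spanning forest formulas.

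To identify the time scale, and to show that the transition is completed before the queues empty, we combine the submodularity of $F$ with the monotonicity of bipartite hard-core dynamics that was exploited in \cite{dHNT,BdHNT}.

\paragraph{Outline.}
Section~\ref{s:land} defines the limit process and Section~\ref{s:main} states the main theorems. Section~\ref{s:frozen} contains the probabilistic estimates and Section~\ref{s:analysis} the analysis of the landscape. Section~\ref{s:proofs} proves the limit theorems. Appendix~\ref{app} treats two counterexamples.

\section{Energy landscape and limit process}\label{s:land}

In Section~\ref{ss:heights} we interpret $\Gamma$ as a depth. In Section~\ref{ss:limit} we define the limit process, and in Section~\ref{ss:ex} we give examples.

\subsection{Heights}\label{ss:heights}

\begin{definition}{\bf [Energy and height]}
The \emph{energy} of a configuration $x$ is $H(x)=\beta|U\setminus x|-\beta'|V\cap x|$. A \emph{step} joins two configurations $x$ and $x\cup\{w\}$, in either direction, and has \emph{height} $H(x\cup\{w\})$. The height of a path is the largest height of its steps ($-\infty$ if there are none). We write $\Phi(x,D)$ for the least height of a path from $x$ to a configuration, or a set of configurations, $D$.
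\end{definition}

For $A\subseteq V$ put $x(A)=A\cup(U\setminus N(A))$, so that $H(x(A))=F(A)$. Write $x\preceq y$ if $x\cap U\supseteq y\cap U$ and $x\cap V\subseteq y\cap V$. The configurations form a lattice with bottom $1_U$ and top $1_V$. The join $x\vee y$ takes the intersection on $U$ and the union on $V$, and the meet $x\wedge y$ does the opposite. Clearly,
\begin{equation}\label{modular}
H(x\vee y)+H(x\wedge y)=H(x)+H(y).
\end{equation}

\begin{proposition}{\bf [The exponent is the maximal depth]}\label{p:depth}
We have
\[
\Gamma=\max_{x\ne1_V}\,[\Phi(x,1_V)-H(x)].
\]
Moreover, for every $A\subsetneq V$ there is a path from $x(A)$ to $1_V$ inside $\{z\succeq x(A)\}$ of height at most $F(A)+\Gamma$.
\end{proposition}

The proof is in Section~\ref{ss:depth}.

\subsection{Definition of the limit process}\label{ss:limit}

From now on $\theta=\Gamma\wedge1$. For $q\in(0,\infty)^S$, the \emph{frozen chain} is the activity process with the constant activation rates $\nu_w=B_w(rq_w)^{\beta_w}$. We write $L$ for its generator, $\mathbf P_x$ for its law from $x$, and $\sigma_D\ge0$ for its hitting time of $D$. It is reversible with respect to
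\[
\pi(x)=\omega_q(x)\,r^{-H(x)},\qquad \omega_q(x)=\prod_{w\in x}B_wq_w^{\beta_w}.
\]

\begin{definition}{\bf [Valleys and wells]}
The \emph{valley} of $x$ is $\cC(x)=\{y\colon\Phi(x,y)<H(x)+\theta\}$. We call $x$ \emph{stable} if $1_V\notin\cC(x)$ and $x$ minimizes $H$ on $\cC(x)$. The set of all minimizers of $H$ on $\cC(x)$ is then called a \emph{well}. Let $\cW$ be the set of wells, let $\dagger=\{1_V\}$, and let $M$ be the union of $\dagger$ and all wells. For $x\in W\in\cW$ put $\mu_W(x;q)=\omega_q(x)/\sum_{y\in W}\omega_q(y)$.
\end{definition}

All elements of a well are stable and have the same valley. This valley meets no other well: if $x$ and $y\in\cC(x)$ are stable, then $H(y)\ge H(x)$, so $x\in\cC(y)$, and hence $H(y)=H(x)$. An activation lowers the energy without leaving the valley, so a stable configuration is a maximal independent set. In particular, it is of the form $x(A)$.

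For $W'\in\cW\cup\{\dagger\}$ put
\[
p_r(x,W';q)=\mathbf P_x\big(X(\sigma_M)\in W'\big),\qquad
k_r(x,W';q)=r^\theta\sum_{y\ne x}L(x,y)\,p_r(y,W';q),
\]
where $k_r$ is only defined for $x$ in a well $W\ne W'$.

\begin{lemma}{\bf [Limiting rates]}\label{l:rates}
The functions $p_r$ and $k_r$ converge to finite limits $p$ and $k$, locally uniformly in $q$ and together with all $q$-derivatives. Each of the limits is either identically zero or everywhere positive as a function of $q$.
\end{lemma}

The proof, in Section~\ref{ss:pot}, shows that $p$ and $k$ are rational functions of the $B_wq_w^{\beta_w}$, obtained by a finite computation.

\begin{definition}{\bf [Limit process]}\label{d:limit}
The Markov process $(Y_t,q(t))$ starts from $q(0)=\gamma=(\gamma_w)_{w\in S}$, with $Y_0$ of law $p(1_U,\cdot\,;\gamma)$. While $Y_t=W\in\cW$, it jumps to $W'\ne W$ at rate $\kappa(W,W';q(t))$, and $q'(t)=b(W;q(t))$, where
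\[
\kappa(W,W';q)=\sum_{x\in W}\mu_W(x;q)\,k(x,W';q),\qquad
b_w(W;q)=\one_{\{\theta=1\}}\sum_{x\in W}\mu_W(x;q)\,(\rho_w-c\one_{\{w\in x\}}).
\]
Let $\zeta$ be the time at which $Y$ is absorbed in $\dagger$. If $\theta=1$, then we run the process on $[0,T_U)$ only, where $q(t)$ stays positive by \eqref{TUTV}, and we set $\zeta=T_U$ if it is not absorbed.
\end{definition}

\subsection{Examples}\label{ss:ex}

A \emph{$d$-fork} is a node of $V$ joined to $d$ nodes of $U$.

\medskip\noindent
{\bf (1)} Let $G$ consist of $n$ disjoint $d$-forks, and let $\beta<\beta'<\beta d$. Then $d^*=d$, while $\Gamma=\beta(d-1)+(n-1)(\beta d-\beta')$. So below the threshold $\beta'=\beta d^*$ the greedy algorithm can predict the wrong exponent.

\medskip\noindent
{\bf (2)} Take $n=d=2$ in (1), with $\Gamma=3\beta-\beta'=1$. The only well is $\{1_U\}$. The bottleneck consists of the four steps $\{u,v\}\to\{v\}$ with $u\in U$ and $v\in V$ in different forks. Summing their conductances gives
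\[
\PP(\zeta>t)=\exp\bigg(-\int_0^t\frac{4B'(\gamma_V+\rho_Vs)^{\beta'}}{B^3(\gamma_U-(c-\rho_U)s)^{3\beta}}\,ds\bigg),\qquad t<T_U.
\]
In contrast with \cite{BdHNS}, the parameters of $V$ enter the limit.

\medskip\noindent
{\bf (3)} Let $U$ and $V$ be copies of the node set of a graph $G_0$, join two copies if the nodes are equal or adjacent in $G_0$, and let $\beta=\beta'$. Then $F(A)/\beta$ is the size of the outer boundary of $A$ in $G_0$. Since $F(A\cup A')-F(A)\le F(A')-F(A\cap A')\le F(A')$, the maximum in \eqref{Gamma} is attained at $A=\emptyset$. Hence $\Gamma/\beta$ is the vertex separation number of $G_0$, which equals its pathwidth \cite{Kin}. Computing $\Gamma$ is therefore NP-hard in general \cite{ACP}.

\section{Transition time: main theorems}\label{s:main}

Section~\ref{ss:general} gives the limit theorem for all exponents. Section~\ref{ss:explicit} makes it explicit for $\beta'>\beta d^*$. Section~\ref{ss:obstr} shows that the truncation cannot always be removed, and Section~\ref{ss:disc} discusses the results. None of the statements is conditional on the path that the network follows.

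\subsection{Law and mean of the transition time}\label{ss:general}

\begin{theorem}{\bf [Law and moments for all exponents]}\label{t:main}
For every $G$ and all $\beta,\beta'>0$,
\[
\bar\tau/r^{\Gamma\wedge1}\Rightarrow\zeta,\qquad
\EE[\bar\tau^{\,n}]=\EE[\zeta^n]\,r^{n(\Gamma\wedge1)}\,[1+o(1)],\quad n\in\mathbb N.
\]
\begin{itemize}
\item[{\rm(I)}] $\Gamma<1$: subcritical regime. Here $\zeta$ is the absorption time of a finite time-homogeneous Markov chain, and $0<\zeta<\infty$ a.s.
\item[{\rm(II)}] $\Gamma=1$: critical regime. Here $0<\zeta\le T_U$ a.s.
\item[{\rm(III)}] $\Gamma>1$: supercritical regime. Here $\zeta=T_U$ a.s.
\end{itemize}
\end{theorem}

\begin{theorem}{\bf [Law without truncation]}\label{t:untrunc}
We have $\tau/r^{\Gamma\wedge1}\Rightarrow\zeta$ in each of the following cases.
\begin{itemize}
\item[{\rm(I)}] $\Gamma<1$.
\item[{\rm(II)}] $\Gamma=1$ and $(\beta,\beta')$ is not resonant. In this case $\zeta<T_U$ a.s.
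\item[{\rm(III)}] $\Gamma>1$, and either {\rm(a)} $\beta'>\beta+1$, or {\rm(b)} $(\beta,\beta')$ is not resonant and $\rho_U$ is small enough, given the other parameters. If $\beta'/\beta>1$ is irrational, then $\rho_U<(1+\lceil1/\beta\rceil)\,c/|U|$ suffices.
\end{itemize}
\end{theorem}

Case (III)(a) is the supercritical law of \cite{BdHNS}. We include a short proof of it.

\subsection{Explicit laws}\label{ss:explicit}

\begin{definition}{\bf [Greedy clock]}\label{d:Z}
Start from $A=\emptyset$. At step $j=1,\dots,|V|$, let $\bar d_j$ be the least size of a residual neighborhood $N_A(v)$, $v\in V\setminus A$, and let $m_j$ be the number of \emph{distinct} residual neighborhoods of that size. Choose one of these sets uniformly at random, and add to $A$ a node that has it as its residual neighborhood. With independent standard exponential variables $E_j$, independent of these choices, put
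\[
Z=\sum_{j\colon\bar d_j=d^*}\frac{E_j}{m_j}.
\]
\end{definition}

\begin{theorem}{\bf [Explicit laws]}\label{t:explicit}
Suppose that $\beta'>\beta d^*$, so that $\Gamma=\beta(d^*-1)$. Put $\alpha=d^*B^{-(d^*-1)}$.
\begin{itemize}
\item[{\rm(I)}] If $\Gamma<1$, then $\tau/r^\Gamma\Rightarrow\gamma_U^\Gamma Z/\alpha$.
\item[{\rm(II)}] If $\Gamma=1$, then
\begin{equation}\label{critlaw}
\frac{\tau}{r}\Rightarrow T_U\Big(1-e^{-(c-\rho_U)Z/\alpha}\Big),\qquad
\frac{\EE[\bar\tau]}{r}\to T_U\bigg(1-\EE\prod_{j\colon\bar d_j=d^*}\frac{m_j\alpha}{m_j\alpha+c-\rho_U}\bigg).
\end{equation}
\item[{\rm(III)}] If $\Gamma>1$, then $\tau/r\Rightarrow T_U$.
\end{itemize}
\end{theorem}

Thus in the critical regime, given the run of the algorithm, $1-\zeta/T_U$ is a product of independent $\mathrm{Beta}(m_j\alpha/(c-\rho_U),1)$ variables.

\subsection{Two obstructions}\label{ss:obstr}

One might hope that Theorem~\ref{t:main} holds with $\tau$ in place of $\bar\tau$ whenever $\beta'>\beta$. This is false, both for the law and for the mean.

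\begin{theorem}{\bf [The truncation is needed]}\label{t:counter}
\mbox{}
\begin{itemize}
\item[{\rm(i)}] Let $G$ be the disjoint union of a $2$-fork and a $3$-fork, and let $(\beta,\beta')=(1,2)$. Then $\Gamma=2$, but for every choice of the other parameters there is an $\varepsilon>0$ with $\liminf_{r}\PP(\tau>(T_U+\varepsilon)r)>0$.
\item[{\rm(ii)}] Let $G$ be the disjoint union of two $2$-forks, and let $(\beta,\beta')=(2,4)$, $c=1$, $\rho_U=\frac78$, $\rho_V=\frac14$, $\gamma_U=1$, $\gamma_V=7$. Then $\PP(\tau=\infty)>0$ for all large $r$.
\end{itemize}
\end{theorem}

\subsection{Discussion}\label{ss:disc}

When $\beta(d^*-1)=1$, the condition $\beta'>\beta d^*$ is exactly $\beta'>\beta+1$. So \eqref{critlaw} supplies the critical law that is missing in \cite{BdHNS}. In the subcritical regime the condition is weaker than $\beta'>\beta+1$, and by Example (1) the threshold $\beta d^*$ cannot be lowered.

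Theorem~\ref{t:explicit} also corrects a prefactor. In \cite{BdHNS} the number of \emph{nodes} of least residual degree appears in place of $m_j$. However, nodes with the same residual neighborhood are released by the same event, so they must be counted once. For a complete bipartite graph the node count is $|V|$, whereas $m_1=1$, and it is the latter that agrees with \cite{BdHNS20}. Theorem~\ref{t:counter}(ii) shows that the supercritical mean in \cite{BdHNS} has to be read as a truncated mean.

We do not settle three questions: the behavior after time $T_Ur$ at resonant pairs, whether the traffic condition in Theorem~\ref{t:untrunc}(III)(b) can be dropped, and whether the untruncated mean converges when $\Gamma\le1$.

\section{Frozen dynamics and queue lengths}\label{s:frozen}

Section~\ref{ss:coupling} compares the network with frozen chains, and Section~\ref{ss:pot} collects estimates for these chains. Section~\ref{ss:avg} proves the averaging principle. Section~\ref{ss:drain} deals with short queues.

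\subsection{Monotone coupling}\label{ss:coupling}

We give each node a rate-$1$ Poisson process of deactivation ticks and a unit Poisson process on $[0,\infty)^2$. A point $(t,y)$ of the latter is an activation attempt if $y$ is at most the activation rate at time $t-$. All activity processes are driven by these clocks. To \emph{confine} a process to a set means to suppress the moves that leave the set.

\begin{lemma}{\bf [Comparison]}\label{l:comp}
\mbox{}
\begin{itemize}
\item[{\rm(i)}] The relation $X\preceq X'$ is preserved as long as the activation rates of $X$ are at least those of $X'$ on $U$ and at most those of $X'$ on $V$. This remains true if $X$ is confined to a set $\{z\preceq x\}$, or $X'$ to a set $\{z\succeq x\}$.
\item[{\rm(ii)}] For $t<T_V$ there is an $\eta>0$ such that, with probability $1-O(e^{-ar})$, throughout $[0,tr]$ all queues are at most $r/\eta$ and those in $V$ are at least $\eta r$. If $t<T_U$, then the lower bound also holds in $U$.
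\item[{\rm(iii)}] Suppose that the activation rates are at most $Cr^\beta$ on $U$ and at least $ar^{\beta'}$ on $V$. The probability that, by time $\Delta$, some node of $U$ activates after one of its neighbors has been active is $O(\Delta r^{\beta-\beta'})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Ticks and attempts act as order-preserving maps. Attempts in $U$ move down and attempts in $V$ move up. The confinements suppress only upward moves of $X$ and downward moves of $X'$.

(ii) Service is at speed at most $c$, and the inputs obey exponential large deviation bounds.

(iii) We argue as in \cite[Lemma 2.4]{BdHNS}. The first such activation requires a deactivation tick of some $v\in V$ to be followed by an attempt in $U$ before the next attempt of $v$. This has probability $O(r^{\beta-\beta'})$ per tick.
\end{proof}

\subsection{Potential theory}\label{ss:pot}

The step between $x$ and $x\cup\{w\}$ has conductance $\pi(x\cup\{w\})$. Let $\capa$ denote effective conductance, and let $\Gr_D(x,y)$ be the expected time that the frozen chain from $x$ spends at $y$ before $\sigma_D$. We use the Dirichlet principle, the monotonicity of $\capa$, and the standard bounds (see \cite[Chapters 7--8]{BdH})
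\begin{equation}\label{standard}
\Gr_D(x,y)\le\frac{\pi(y)}{\capa(y,D)},\qquad
\mathbf P_y(\sigma_D<\sigma_{D'})\le\frac{\capa(y,D)}{\capa(y,D\cup D')},\qquad y\notin D\cup D'.
\end{equation}

\begin{lemma}{\bf [Hitting estimates]}\label{l:hit}
For $y\notin D$, locally uniformly in $q$,
\[
\capa(y,D)\asymp r^{-\Phi(y,D)},\qquad \Gr_D(x,y)\le Cr^{\Phi(y,D)-H(y)},\qquad
\mathbf P_y(\sigma_D\le t)\le Ct\,r^{H(y)-\Phi(y,D)}.
\]
The same holds for the chain confined to a connected set, with $\Phi$ computed inside that set.
\end{lemma}

\begin{proof}
An optimal path bounds the capacity from below. The steps leaving $\{z\colon\Phi(y,z)<\Phi(y,D)\}$ have total conductance $O(r^{-\Phi(y,D)})$, which bounds it from above. The second claim now follows from \eqref{standard}. By reversibility, $\mathbf P_y(X(s)=z)\le\pi(z)/\pi(y)$. So the expected number of exits from that set by time $t$ is at most $Ctr^{-\Phi(y,D)}/\pi(y)$.
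\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rates}]
By the spanning forest formulas \cite{PT}, the exit probabilities and the Green function of a finite irreducible chain are ratios of polynomials in the jump rates with non-negative coefficients. Here the jump rates are $1$ and $B_wq_w^{\beta_w}r^{\beta_w}$. Extract the leading power of $r$ from the numerator and the denominator. It follows that each of $p_r$, $k_r$ and $\Gr_D(x,y)$ is either identically zero or of the form
\begin{equation}\label{forest}
r^{e}\,[f(q)+o(1)],\qquad e\in\mathbb R,\quad f>0\text{ smooth},
\end{equation}
where the error tends to zero locally uniformly together with all derivatives. It remains to see that $k_r$ is bounded. We have
\begin{equation}\label{totalrate}
\sum_{x\in W}\mu_W(x;q)\sum_{W'\ne W}k_r(x,W';q)=r^\theta\,\frac{\capa(W,M\setminus W)}{\pi(W)}.
\end{equation}
This is $O(1)$, by the Dirichlet principle applied to the indicator of the valley of $W$.
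\end{proof}

Fix a representative $\xi_W$ in each well, and put $M_0=\{\xi_W\colon W\in\cW\}\cup\{1_V\}$.

\begin{lemma}{\bf [Fast relaxation]}\label{l:relax}
Locally uniformly in $q$, $r^{-\theta}\Gr_{M_0}\to0$ together with all $q$-derivatives, and
\begin{equation}\label{relax}
\frac{\pi(y)}{\pi(\xi_W)}\,\mathbf P_y\big(X(\sigma_{M_0})=\xi_W\big)\to\one_{\{y\in W\}}\frac{\omega_q(y)}{\omega_q(\xi_W)}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\Phi(y,M_0)<H(y)+\theta$ for all $y$. If $\cC(y)$ misses $M_0$, then $y$ is not stable and $\cC(y)$ contains a configuration of lower energy. So the claim follows by induction on the energy. Lemma~\ref{l:hit} now gives $\pi(y)/\capa(y,M_0)=o(r^\theta)$ for $y\notin M_0$. Together with \eqref{standard} and \eqref{forest}, this proves the first assertion.

The limit \eqref{relax} is trivial for $y\in M_0$. For $y\in\cC(\xi_W)\setminus W$ it holds because $H(y)>H(\xi_W)$. In the remaining cases we use the second bound in \eqref{standard}. If $y\notin\cC(\xi_W)$, then $\capa(y,\xi_W)\le Cr^{-\theta}\pi(\xi_W)$, so the left-hand side tends to $0$. If $y\in W$, then $\capa(y,M_0\setminus\{\xi_W\})\le Cr^{-\theta}\pi(y)$, so the probability tends to $1$.
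\end{proof}

\subsection{Averaging}\label{ss:avg}

\begin{proposition}{\bf [Averaging principle]}\label{p:avg}
Start the network from any configuration $x_0$, and let $Y_0$ have law $p(x_0,\cdot\,;\gamma)$. Let $g(x,q)$ be smooth in $q\in\mathbb R^S$ and bounded together with its derivatives, and put $\bar g(W,q)=\sum_{x\in W}\mu_W(x;q)g(x,q)$. For every $t>0$, with $t<T_U$ if $\theta=1$,
\[
\EE\int_0^{t\wedge(\tau/r^\theta)}g\big(X(sr^\theta),Q(sr^\theta)/r\big)\,ds\to\EE\int_0^{t\wedge\zeta}\bar g(Y_s,q(s))\,ds.
\]
The same holds for the frozen chain with parameter $\gamma$, if we set $Q\equiv\gamma r$ and $b\equiv0$.
\end{proposition}

\begin{proof}
{\bf 1. Localization.} For small $\eta$, the process $q(s)$ stays in $[\eta,1/\eta]^S$ up to time $t$. By Lemma~\ref{l:comp}(ii), w.h.p.\ so does $Q(sr^\theta)/r$. Let $\chi\colon\mathbb R\to(0,\infty)$ be smooth, equal to the identity on $[\eta,1/\eta]$, and constant near $\pm\infty$. We may therefore replace $q_w$ by $\chi(q_w)$ in the activation rates and in all quantities derived from them, and let the queues become negative. The convergence in Lemmas~\ref{l:rates} and~\ref{l:relax} is then uniform on $\mathbb R^S$. By a Taylor expansion of the arrival terms, the generator of the rescaled process satisfies
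\begin{equation}\label{gen}
\cA_rf=r^\theta Lf+r^{\theta-1}\sum_{w}(\rho_w-c\one_{\{w\in x\}})\,\partial_{q_w}f+O\big(r^{\theta-2}\|\nabla_q^2f\|_\infty\big).
\end{equation}

{\bf 2. Backward equation.} For $s\in[0,t]$ let $f(s,W,q)=\EE_{W,q}\int_0^{(t-s)\wedge\zeta}\bar g(Y_{s'},q(s'))\,ds'$. This function vanishes at $s=t$ and at $W=\dagger$, and it solves
\begin{equation}\label{backward}
\partial_sf+b\cdot\nabla_qf+\sum_{W'\ne W}\kappa(W,W';q)\,[f(s,W',q)-f(s,W,q)]+\bar g=0.
\end{equation}
This is a linear transport system, coupled only in its zeroth-order terms, whose coefficients are bounded together with all derivatives. Picard iteration along the characteristics shows that $f$ is smooth with bounded derivatives.

{\bf 3. Harmonic extension.} Put $f_r(s,x,q)=\sum_Wp_r(x,W;q)f(s,W,q)$. Outside $M$ we have $Lf_r=0$. For $x\in W\in\cW$ we have $f_r(s,x,q)=f(s,W,q)$ and
\[
r^\theta Lf_r(s,x,q)=\sum_{W'\ne W}k_r(x,W';q)\,[f(s,W',q)-f(s,W,q)].
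\]
By \eqref{gen} and Lemma~\ref{l:rates}, $(\partial_s+\cA_r)f_r+g$ converges uniformly on $\{x\ne1_V\}$ to a function $\varphi$ that is bounded together with its derivatives. By Definition~\ref{d:limit}, equation \eqref{backward} says precisely that
\begin{equation}\label{centered}
\sum_{x\in W}\mu_W(x;q)\,\varphi(s,x,q)=0,\qquad W\in\cW.
\end{equation}

{\bf 4. Corrector.} Put $e_r(s,x,q)=r^{-\theta}\sum_{y\notin M_0}\Gr_{M_0}(x,y)\varphi(s,y,q)$. By Lemma~\ref{l:relax}, $e_r$ and its derivatives tend to $0$ uniformly. Outside $M_0$ we have $r^\theta Le_r+\varphi=0$. For $y\notin M_0$, reversibility gives
\[
\sum_zL(\xi_W,z)\Gr_{M_0}(z,y)=\frac{\pi(y)}{\pi(\xi_W)}\sum_z\Gr_{M_0}(y,z)L(z,\xi_W)=\frac{\pi(y)}{\pi(\xi_W)}\,\mathbf P_y\big(X(\sigma_{M_0})=\xi_W\big).
\]
So, by \eqref{relax} and \eqref{centered}, $r^\theta Le_r+\varphi\to0$ at $\xi_W$ as well. Hence $(\partial_s+\cA_r)(f_r+e_r)+g\to0$ uniformly on $\{x\ne1_V\}$.

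The function $f_r+e_r$ vanishes at $1_V$ and is $o(1)$ at $s=t$. By Dynkin's formula, the expectation on the left in the proposition equals $f_r(0,x_0,\gamma)+o(1)$. This converges to $\sum_Wp(x_0,W;\gamma)f(0,W,\gamma)$, as required. For the frozen chain the proof is the same, with $\cA_r=r^\theta L$.
\end{proof}

\subsection{Short queues}\label{ss:drain}

Given a constant $\ell$, call a node \emph{heavy} if it is unblocked and its queue exceeds $\ell$. Let $J(s)$ be the set of heavy nodes in $U$ at time $s$. Put $k_0=\lceil1/\beta\rceil$ if $\beta'\ge\beta$, and $k_0=0$ otherwise.

\begin{lemma}{\bf [Draining]}\label{l:drain}
\mbox{}
\begin{itemize}
\item[{\rm(i)}] For every $\delta>0$ there is an $\ell$ such that the following holds for every node $w$, finite stopping time $\sigma$ and $\Delta>0$. With conditional probability at least $1-Ce^{-a\Delta}$, node $w$ is heavy for at most $Q_w(\sigma)/c+(\rho_w/c+\delta)\Delta$ time units in $[\sigma,\sigma+\Delta]$.
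\item[{\rm(ii)}] Fix $\ell,\delta>0$ and $t<T_V$. The probability that $\tau>tr+1$, while $|J(s)|\le k_0$ on a subset of $[0,tr]$ of measure at least $\delta r$, tends to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The time during which $w$ is heavy and active is at most the available work divided by $c$. This is at most $Q_w(\sigma)/c+(\rho_w/c+\delta/2)\Delta$, except with exponentially small probability. Choose $\ell$ with $B_w\ell^{\beta_w}\ge6/\delta$ for all $w$. While $w$ is heavy and inactive, it activates at rate at least $6/\delta$. But it has at most one more activation than deactivation ticks. If it is heavy and inactive for a time $\delta\Delta/2$, then a Poisson variable of mean $3\Delta$ is at most one plus a Poisson variable of mean $\Delta$. This is exponentially unlikely.

(ii) Suppose that $|J(s)|\le k_0$ and that the bounds of Lemma~\ref{l:comp}(ii) hold at a stopping time $s$. With probability bounded below, the following occurs in $[s,s+1]$: no work arrives, no node of $V$ has a deactivation tick, and each $u\in U$ with $Q_u(s)\le\ell$ makes no attempt and has a deactivation tick before $s+\frac12$. All nodes of $U\setminus J(s)$ are then inactive on $[s+\frac12,s+1]$.

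If $J(s)=\emptyset$, then $1_V$ is reached once every node of $V$ has made an attempt in this interval. Otherwise $\beta'\ge\beta$. Let $s'$ be the first deactivation tick after $s+\frac12$ of a fixed node of $J(s)$, and require in addition that:
\begin{itemize}
\item $s'\le s+\frac34$, and the other nodes of $J(s)$ have a deactivation tick in $[s',s'+r^{-\beta}]$;
\item no node of $J(s)$ makes an attempt in $[s',s'+2r^{-\beta}]$;
\item every node of $V$ makes an attempt in $[s'+r^{-\beta},s'+2r^{-\beta}]$.
\end{itemize}
In both cases $1_V$ is hit by time $s+1$ with conditional probability at least $ar^{-\beta(k_0-1)^+}$. On the event in (ii), apart from the failure of the queue bounds, at least $\lfloor\delta r\rfloor$ such trials fail, at stopping times at least $1$ apart. Since $\beta(k_0-1)^+<1$, the claim follows.
\end{proof}

\section{Analysis of the landscape}\label{s:analysis}

Section~\ref{ss:depth} proves the formula for the maximal depth. Section~\ref{ss:order} shows that, away from resonance, the limit process only moves upwards.

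\subsection{The maximal depth}\label{ss:depth}

\begin{proof}[Proof of Proposition~\ref{p:depth}]
Let $\Gamma_0=\max_{x\ne1_V}[\Phi(x,1_V)-H(x)]$. Every step from $1_U$ has height $H(1_U)$, so $\Gamma_0\ge0$.

{\bf 1. From chains to paths.} Take a chain from $A$ to $V$ that is optimal in \eqref{Gamma}. Go from $x(A_{j-1})$ to $x(A_j)$ by deactivating the nodes of $N(A_j)\setminus N(A_{j-1})$ and then activating the new node. The deactivations have height at most $F(A_j)+\beta'-\beta$, and the activation has height $F(A_j)$. This gives the path claimed in the proposition. From any $x\ne1_V$ we can reach $x(x\cap V)$ by activations alone, which lower the energy. Hence $\Gamma_0\le\Gamma$.

{\bf 2. From paths to sequences of sets.} Fix $A\subsetneq V$ and put $h=F(A)+\Gamma_0$. By Lemma~\ref{l:hit}, the frozen chain hits $1_V$ in mean time $O(r^{\Gamma_0})$ from any state. By Lemma~\ref{l:comp}(i), so does the chain confined to $\{z\succeq x(A)\}$. The last bound in Lemma~\ref{l:hit} then forces this set to contain a path from $x(A)$ to $1_V$ of height at most $h$.

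Consider a maximal run of steps in $V$ along this path, say from $z$ to $z'$. Replace it by the run that first activates $z'\setminus z$ and then deactivates $z\setminus z'$. The old run has height at least $\max\{H(z),H(z')\}-\beta'$, and the new run has height at most that.

Now every activation $y\to y\cup\{v\}$ in $V$ is the first step of the path, or follows an activation, or follows a deactivation in $U$. In each case $H(y)\le h+\beta$. Since also $H(y\cup\{v\})\le h$, we get $H(y\cup\{v\})\le h-(\beta'-\beta)^+$. Let $A_1,\dots,A_n$ be the active sets in $V$ right after these activations. Because $F(z\cap V)\le H(z)$ for all $z$, we have
\begin{equation}\label{crusade}
A_0:=A\subseteq A_j,\quad A_n=V,\quad |A_j\setminus A_{j-1}|\le1,\quad F(A_j)\le h-(\beta'-\beta)^+\qquad(1\le j\le n).
\end{equation}

{\bf 3. Uncrossing.} We use the argument of Bienstock and Seymour \cite{BS}. Among the sequences of length $n$ that satisfy \eqref{crusade}, choose one that minimizes $\sum_jF(A_j)$ and, subject to this, $\sum_j|A_j|$. Suppose that $A_{j-1}\not\subseteq A_j$, so that $1<j<n$. Then $F(A_{j-1}\cup A_j)\ge F(A_j)$, since otherwise we could replace $A_j$ by the union. As $F$ is submodular, $F(A_{j-1}\cap A_j)\le F(A_{j-1})$. Replacing $A_{j-1}$ by the intersection contradicts minimality. So the sequence is increasing. Deleting repetitions gives a chain as in \eqref{Gamma}, and hence $\Gamma\le\Gamma_0$.
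\end{proof}

\subsection{The order of the wells}\label{ss:order}

In this section $\theta=1$. A well is \emph{accessible} if it can be reached from the support of $p(1_U,\cdot)$ by jumps of positive rate $\kappa$. By Lemma~\ref{l:rates}, this notion does not depend on $q$.

The map $z\mapsto y\vee z$ preserves inclusion, and it either maps a step to a step or collapses it. So \eqref{modular} gives:
\begin{itemize}
\item[($*$)] If $(z_i)$ is a path with $H(y\wedge z_i)\ge h$ for all $i$, then the height of the path $(y\vee z_i)$ is at most the height of $(z_i)$ plus $H(y)-h$.
\end{itemize}

\begin{lemma}{\bf [Wells are visited in increasing order]}\label{l:order}
Let $W$ be an accessible well.
\begin{itemize}
\item[{\rm(i)}] If $z\preceq x\in W$, then $H(z)\ge H(x)$. Moreover, $W$ has a greatest element $x_W^+$.
\item[{\rm(ii)}] If $(\beta,\beta')$ is not resonant and $W'$ is a well with $\kappa(W,W')>0$, then $x^+_{W'}\succ x^+_W$.
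\end{itemize}
\end{lemma}

\begin{proof}
(i) The ratio $\mathbf P_{1_U}(X(s)=x)/\pi(x)=\mathbf P_x(X(s)=1_U)/\pi(1_U)$ is non-increasing in $x$ by Lemma~\ref{l:comp}(i), a property of monotone systems familiar from \cite{PW}. If $z\preceq x$ and $H(z)<H(x)$, then $\mathbf P_{1_U}(X(s)=x)\le\pi(x)/\pi(z)\to0$ uniformly in $s$. But by Proposition~\ref{p:avg}, the frozen chain spends an expected time of order $r$ at $x$ before time $T_Ur/2$. This proves the first claim.

Now let $x,y\in W$. Apply ($*$), with $h=H(y)$, to a path from $y$ to $x$ of height less than $H(y)+1$. This shows that $x\vee y\in\cC(y)$. Also $H(x\vee y)\le H(x)$ by \eqref{modular}. So $W$ is closed under joins.

(ii) Put $x=x_W^+$. Let $X$ be the frozen chain from $x$, and let $X^-\preceq X$ be the chain from $x$ confined to $\{z\preceq x\}$. Write $\Phi^-$ for heights inside this set, and put
\[
R=\{z\preceq x\colon H(z)=H(x),\ \Phi^-(x,z)<H(x)+1\}.
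\]
We first show that no $z\preceq x$ has $H(z)=H(x)$ and $\Phi^-(x,z)=H(x)+1$. Such a $z$ would give the two linear relations in the definition of resonance. Moreover $z\not\subseteq x$, so a path from $x$ to $z$ inside the set has a first activation of a node outside $x$. This node lies in $U$ and has a neighbor in $x$, which must be inactive. The step therefore has height at least $H(x)+\beta'-\beta$. Thus $\beta'\le\beta+1$, and the pair would be resonant.

Consequently, each $z\preceq x$ outside $R$ has $H(z)>H(x)$ or $\Phi^-(x,z)>H(x)+1$. In the first case $\PP(X^-(s)=z)\le\pi(z)/\pi(x)\to0$. In the second case, w.h.p.\ $z$ is not hit by time $T_Ur$. So $X^-$ spends an expected time $o(r)$ outside $R$ before $T_Ur$. On the other hand, by Proposition~\ref{p:avg}, $X$ spends an expected time of order $r$ at any given $y\in W'$. Hence $y\succeq z$ for some $z\in R$.

Take a path from $z$ to $x$ that stays below $x$ and has height less than $H(x)+1$. By (i) we may apply ($*$) with $h=H(x)$. We get a path from $y$ to $y\vee x$ of height less than $H(y)+1$. By \eqref{modular} and (i), $H(y\vee x)\le H(y)$. So $y\vee x\in W'$ and $x^+_{W'}\succeq x$. Equality is excluded because distinct wells are disjoint.
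\end{proof}

Suppose that $(\beta,\beta')$ is not resonant. By the lemma, a node of $U$ that is active in $x^+_{Y_t}$ is active in every element of every well visited up to time $t$. Therefore
\begin{equation}\label{drained}
q_u(t)=(c-\rho_U)(T_U-t),\qquad u\in x^+_{Y_t}\cap U,\quad t<\zeta.
\end{equation}

\section{Proofs of the main theorems}\label{s:proofs}

We prove Theorems~\ref{t:main}, \ref{t:untrunc} and~\ref{t:explicit} in Sections~\ref{ss:pf1}, \ref{ss:pf2} and~\ref{ss:pf3}, respectively.

\subsection{Proof: law and moments}\label{ss:pf1}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:avg} with $g\equiv1$ gives $\int_0^t\PP(\tau>sr^\theta)\,ds\to\int_0^t\PP(\zeta>s)\,ds$ for every $t$ allowed there. The integrands are monotone, so they converge at the continuity points of the limit. Hence $\bar\tau/r^\theta\Rightarrow\zeta$. If $\theta=1$, then these variables are bounded and the moments converge.

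For $t_0<T_U$, Lemma~\ref{l:comp} provides frozen chains with $X^-\preceq X\preceq X^+$ on $[0,t_0r]$, except with probability $O(e^{-ar})$. Let $\tau^\pm$ be their hitting times of $1_V$.

By Lemma~\ref{l:hit} and Proposition~\ref{p:depth}, $\tau^-$ has mean at most $Cr^\Gamma$ from every initial state. By the Markov property, $\EE[(\tau^-)^n]\le n!\,(Cr^\Gamma)^n$. With $t_0=T_U/2$ we have $\bar\tau\le2\tau^-$ outside the exceptional event, and always $\bar\tau\le T_Ur$. So for $\Gamma<1$ all moments of $\bar\tau/r^\Gamma$ are bounded. Hence they converge, and $\zeta<\infty$ a.s.

Let $x$ attain the maximum in Proposition~\ref{p:depth}. Starting $X^+$ from $x$ can only decrease $\tau^+$. By Lemma~\ref{l:hit}, therefore, $\PP(\tau\le tr^\theta)\le Ctr^{\theta-\Gamma}+o(1)$ whenever $tr^\theta\le t_0r$. This gives $\zeta>0$ a.s.\ if $\Gamma\le1$, and $\zeta=T_U$ a.s.\ if $\Gamma>1$.
\end{proof}

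\subsection{Proof: law without truncation}\label{ss:pf2}

\begin{proof}[Proof of Theorem~\ref{t:untrunc}]
(I) By Theorem~\ref{t:main}, w.h.p.\ $\bar\tau<T_Ur$, and so $\tau=\bar\tau$.

\medskip\noindent
(II) It suffices to show that $\zeta<T_U$ a.s. Suppose that $Y_t=W$, and put $x=x_W^+$ and $q=q(t)$. The constants below do not depend on $t$. All coordinates of $q$ are bounded above, and by \eqref{TUTV} those in $V$ are bounded away from $0$. Since all elements of $W$ lie below $x$, it follows that $\pi(W)\le C\pi(x)$.

Take the path from $x$ to $1_V$ given by Proposition~\ref{p:depth}. The larger endpoint $z$ of any of its steps arises from $x$ by removing $k$ nodes of $U$ and adding $l$ nodes of $V$, with $k\beta-l\beta'\le1$. By \eqref{drained},
\[
\frac{\pi(x)}{r\,\pi(z)}\le C\,(T_U-t)^{k\beta}\,r^{k\beta-l\beta'-1}.
\]
The right-hand side tends to $0$ unless $k\beta-l\beta'=1$. In that case $k\beta\ge1$, and it is at most $C(T_U-t)$. We add the resistances $1/\pi(z)$ along the path and use $\capa(W,M\setminus W)\ge\capa(x,1_V)$ in \eqref{totalrate}. This gives
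\[
\sum_{W'\ne W}\kappa(W,W';q(t))\ge\frac{a}{T_U-t}.
\]
The bound is not integrable at $T_U$, so a.s.\ each well is left before time $T_U$. By Lemma~\ref{l:order}, no well is visited twice. Hence $\zeta<T_U$ a.s.

\medskip\noindent
(III) The lower bound on $\tau$ is contained in Theorem~\ref{t:main}. We prove the upper bound.

\emph{Case {\rm(a)}.} Fix $T_U<t'<t<T_V$ and $\delta>0$. By Lemma~\ref{l:comp}, w.h.p.\ no node of $U$ that has once been blocked activates again before time $tr$. Since nodes of $V$ reactivate at a rate of order $r^{\beta'}$, such a node stays blocked for all but $o(r)$ of the remaining time. Until it is first blocked, $u$ evolves as an isolated node, whose queue length we denote by $\hat Q_u$.

For the isolated node consider $f=\hat Q_u+\varepsilon\one_{\{u\text{ inactive}\}}$, with $\varepsilon$ small. Its drift is at most $-(c-\rho_U-\varepsilon)$ when $\hat Q_u$ exceeds some constant. So the time $\sigma_u$ at which $\hat Q_u$ falls to this constant has mean at most $\gamma_Ur/(c-\rho_U-\varepsilon)$. Also $\sigma_u\ge(T_U-o(1))r$ w.h.p. For small $\varepsilon$ and large $r$ it follows that $\PP(\max_u\sigma_u>t'r)\le\delta$.

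The drift of $f^2$ is at most $C-a\hat Q_u$, so $\EE\int_{\sigma_u\wedge tr}^{tr}\hat Q_u\,ds\le Cr$. Hence, for large $\ell$ and with probability at least $1-2\delta-o(1)$, the set $J(s)$ is empty during half of $[t'r,tr]$. Lemma~\ref{l:drain}(ii) gives $\limsup_r\PP(\tau>tr+1)\le2\delta$. This proves case (a).

\emph{Case {\rm(b)}.} Put $q^-_u=\gamma_U+cT_V$ on $U$ and $q_v^-=\frac12(c-\rho_V)(T_V-T_U)$ on $V$. W.h.p., $Q_u\le q_u^-r$ and $Q_v\ge q^-_vr$ up to time $(T_U+\frac14(T_V-T_U))r$. Let $p_*$ be the minimum of $\mu_W(x_W^+;q^-)$ over the accessible wells. We prove the claim under the condition
\begin{equation}\label{light}
|U|\rho_U<(k_0+1)\,p_*c.
\end{equation}
This suffices, because $p_*$ stays bounded away from $0$ as $\rho_U\downarrow0$. If $\beta'/\beta$ is irrational, then distinct comparable configurations have distinct energies, so accessible wells are singletons and $p_*=1$.

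Choose $K$ and $\delta$ with $|U|(3/K+\rho_U/c+\delta)<(k_0+1)(p_*-2\delta)$, and take $\ell$ from Lemma~\ref{l:drain}(i). Let $\varepsilon$ be small and $\Delta=K\varepsilon r$. Let $\sigma$ be the first time at which $X$ lies in an accessible well $W$ and $Q_u\le3c\varepsilon r$ for all $u\in D:=x_W^+\cap U$.

Choose a smooth $g$ with values in $[0,1]$ that vanishes outside the set of such states and equals $1$ when the queue bounds hold with $2c\varepsilon$ in place of $3c\varepsilon$. By \eqref{drained} and $\zeta=T_U$, we have $\bar g(Y_s,q(s))=1$ on $[T_U-2\varepsilon,T_U-\varepsilon]$. Proposition~\ref{p:avg}, applied at both endpoints, shows that $\sigma\le(T_U-\varepsilon)r$ w.h.p.

At time $\sigma$, start from $X(\sigma)$ a frozen chain $X^-\preceq X$ with parameter $q^-$. By Lemma~\ref{l:hit}, it leaves the valley of $W$ within time $\Delta$ with probability at most $CK\varepsilon$. The chain confined to this valley hits $x_W^+$ from every state in mean time $o(r)$. So its Poisson equation for the centered indicator of $x^+_W$ has a solution of size $o(r)$, and the associated martingale has variance $o(r^2)$ at time $\Delta$. Hence the fraction of this time that it spends at $x_W^+$ converges in probability to $\mu_W(x^+_W;q^-)\ge p_*$.

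Whenever $X^-=x_W^+$, all nodes of $U\setminus D$ are blocked in $X$. So, with probability at least $1-CK\varepsilon-o(1)$, we have $J(s)\subseteq D$ for at least $(p_*-\delta)\Delta$ time units in $[\sigma,\sigma+\Delta]$. By Lemma~\ref{l:drain}(i), w.h.p.
\[
\int_\sigma^{\sigma+\Delta}|J(s)\cap D|\,ds<(k_0+1)(p_*-2\delta)\Delta.
\]
Together these give $|J(s)|\le k_0$ for at least $\delta\Delta$ time units. By Lemma~\ref{l:drain}(ii), $\limsup_r\PP(\tau>(T_U+K\varepsilon)r)\le CK\varepsilon$. Now let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proof: explicit laws}\label{ss:pf3}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
In case (III) we have $\beta'>\beta+1$, so Theorem~\ref{t:untrunc} applies. Now let $d=d^*$ and $\theta=\beta(d-1)\le1$, and note that $\theta<\beta'-\beta$. By Theorems~\ref{t:main} and~\ref{t:untrunc}, it suffices to compute the law of $\zeta$.

Call $A\subseteq V$ \emph{closed} if $|N_A(v)|\ge d$ for all $v\in V\setminus A$. Intersections of closed sets are closed. So $A$ has a smallest closed superset $\cl(A)$, which is obtained by repeatedly adding nodes with fewer than $d$ residual neighbors.

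{\bf 1. The wells are the sets $\{x(A)\}$ with $A\ne V$ closed.} Let $A\ne V$ be closed. Consider a path from $x(A)$ up to its first activation of a node outside $x(A)$. If this node is in $V$, then at least $d$ nodes of $x(A)\cap U$ are inactive, and the last of their deactivations has height at least $F(A)+\beta(d-1)$. If it is in $U$, then its activation has height at least $F(A)+\beta'-\beta$. So the valley of $x(A)$ consists of subsets of $x(A)$, and $\{x(A)\}$ is a well. Conversely, if $|N_A(v)|<d$ for some $v\notin A$, then $x(A\cup\{v\})$ lies in the valley of $x(A)$ and has lower energy.

{\bf 2. From $x(A)$ the frozen chain w.h.p.\ enters $M$ at $x(\cl A)$.} By Lemma~\ref{l:relax}, $\sigma_M$ has mean $o(r^\theta)$. By step 1, $X(\sigma_M)=x(A')$ with $A'$ closed. By Lemma~\ref{l:comp}(iii), w.h.p.\ no node of $N(A)$ activates before $\sigma_M$. Then $N(A)\subseteq N(A')$, and so $A\subseteq A'$ because $A'$ is closed. If $\cl(A)\ne V$, then compare with the chain started from $x(\cl A)$. By Lemma~\ref{l:hit}, w.h.p.\ that chain is still in its valley at time $\sigma_M$. Hence $A'\subseteq\cl(A)$, and so $A'=\cl(A)$.

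{\bf 3. Jump rates.} Let $A\ne V$ be closed, and suppose that $q_u=y$ for all $u\in U\setminus N(A)$. Put $\nu=B(ry)^\beta$. Follow the frozen chain from its first step out of $x(A)$ until it returns or activates a node outside $x(A)$. During this excursion each further deactivation has probability $O(r^{-\beta})$. So excursions with more than $d$ deactivations have probability $O(r^{-\beta d})=o(r^{-\theta})$. The other excursions have bounded length. A node of $N(A)$ can only activate by beating an unblocked node of $A$, which has probability $O(r^{\beta-\beta'})=o(r^{-\theta})$.

The only remaining way not to return is to deactivate, in a row, the $d$ nodes of a residual neighborhood $N_A(v)$ of size $d$. For each such set this happens at rate
\[
d!\prod_{i=1}^{d-1}\frac1{i\nu}\,[1+o(1)]=\alpha\,(ry)^{-\theta}\,[1+o(1)].
\]
W.h.p.\ the next step activates a node with that residual neighborhood. By step 2, the chain then w.h.p.\ enters $M$ at $x(\cl(A\cup\{v\}))$, which depends on $v$ only through $N_A(v)$. So in the limit process each \emph{distinct} residual neighborhood of size $d$ triggers the corresponding jump at rate $\alpha y^{-\theta}$.

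{\bf 4. Time change.} The sets $A$ increase, so the nodes of $U\setminus N(A)$ do have a common queue length $y(t)$. It equals $\gamma_U$ if $\theta<1$, and $(c-\rho_U)(T_U-t)$ if $\theta=1$. In Definition~\ref{d:Z}, the steps with $\bar d_j<d$ compute closures, and the steps with $\bar d_j=d$ reproduce the jump chain of $Y$. Measured by the deterministic clock $\int_0^t\alpha y(s)^{-\theta}ds$, the holding times are the $E_j/m_j$. Therefore
\[
Z=\alpha\gamma_U^{-\theta}\,\zeta\quad\text{if }\theta<1,\qquad
Z=\frac{\alpha}{c-\rho_U}\log\frac{T_U}{T_U-\zeta}\quad\text{if }\theta=1.
\]
Solving for $\zeta$ gives the laws. Integrating out the $E_j$ gives the mean in \eqref{critlaw}.
\end{proof}

\appendix

\section{Appendix: two counterexamples}\label{app}

In this appendix we prove Theorem~\ref{t:counter}. In both examples the two forks evolve independently. We denote the nodes of a $2$-fork by $u_1,u_2,v$.

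\subsection{A resonant pair}

\begin{proof}[Proof of Theorem~\ref{t:counter}(i)]
Formula \eqref{Gamma} gives $\Gamma=2$, so $\tau>(T_U-\varepsilon)r$ w.h.p. It suffices to show that, with probability bounded below, the node $v$ of the $2$-fork is inactive throughout $[(T_U-\varepsilon)r,(T_U+\varepsilon)r]$.

In the frozen $2$-fork, an excursion from $\{u_1,u_2\}$ activates $v$ with probability of order $1/r$. An excursion from $\{v\}$ activates a node of $U$ with probability of order $1/r$, and w.h.p.\ it then continues to $\{u_1,u_2\}$. So over a time interval of length proportional to $r$, switching sides and not switching sides both have probability bounded below. By Lemma~\ref{l:comp}(i), the same holds in the network as long as the three queues are of order $r$.

Require successively that $v$ activates before time $\varepsilon r$, that neither $u_i$ activates from then until $T_Ur/2$, that $\{u_1,u_2\}$ is reached before $(T_U/2+\varepsilon)r$, and that $v$ does not activate again until $(T_U+\varepsilon)r$. As long as this scenario is followed and the inputs obey the law of large numbers,
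\[
Q_{u_i}(tr)/r\ge(c-\rho_U)(T_U-t)+c\,(T_U/2-\varepsilon)\one_{\{t\ge T_U/2\}}-o(1).
\]
For small $\varepsilon$ this stays bounded away from $0$ for $t\le T_U+\varepsilon$, and by \eqref{TUTV} so does $Q_v(tr)/r$. Hence each of the four stages has conditional probability bounded below.
\end{proof}

\subsection{An infinite mean}

\begin{proof}[Proof of Theorem~\ref{t:counter}(ii)]
Consider one fork. A \emph{$U$-phase} starts with $u_1,u_2$ active and ends when $v$ activates. A \emph{$V$-phase} starts at that moment and ends when $u_1,u_2$ are both active again.

{\bf 1. One phase.} Suppose that, at the start of a phase, the shortest queue on the active side has length $R$ and all queues are at most $10R$. Let $\rho$ be the input rate on the active side. We claim that, with probability $1-O(R^{-1/2})$ and up to errors $O(R^{7/8})$, the phase lasts $R/(1-\rho)$, the queues on the active side fall at speed $1-\rho$, and the other queues grow at their input rate.

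By Kolmogorov's inequality, over a time $CR$ the inputs stay within $R^{7/8}$ of their means with probability $1-O(R^{-3/4})$. In this time there are on average $O(R)$ deactivations. While the queues on the active side exceed $R^{7/8}$, each deactivation is undone by the next move, except with probability $O(R^{-7/4})$ in a $U$-phase and $O(R^{2-7/2})$ in a $V$-phase. The total time lost in this way has mean $o(1)$. So, with probability $1-O(R^{-1/2})$, the description is accurate until some queue $Q_w$ on the active side falls to $R^{7/8}$. By then the queues on the other side are of order $R$.

Node $w$ is unblocked until the other side activates. If that does not happen in the next $KR^{7/8}$ time units, with $K$ a large constant, then Lemma~\ref{l:drain}(i) gives $Q_w\le\ell$ during a positive fraction of this time, except with probability $O(e^{-aR^{7/8}})$. From any such moment, the other side activates within one time unit with probability bounded below. Indeed, it suffices that $w$ becomes inactive and stays so and, in a $U$-phase, that the other node of $U$ then has a deactivation tick, after which $v$ w.h.p.\ wins the race. So the other side activates within $KR^{7/8}+1$ time units with probability $1-O(e^{-aR^{7/8}})$. At the end of a $V$-phase, the second node of $U$ follows the first within one time unit with probability $1-O(R^{-2})$. This proves the claim.

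{\bf 2. Two forks out of phase.} With positive probability, no node deactivates during $[0,1]$ and the arrivals bring $(Q_{u_1},Q_{u_2},Q_v)$ within distance $1$ of $(2,2,18)r$ in the first fork and of $(12,12,8)r$ in the second. We condition on this event and count time from $1$.

Ignore the errors for the moment. In both forks $Q_{u_1}+Q_v$ equals $\Lambda(t)=20r+t/8$. After the first phase, a $V$-phase multiplies $\Lambda$ by $7/6$ and a $U$-phase multiplies it by $2$. So the two forks are in a $V$-phase when $\Lambda(t)/r$ lies in
\[
\bigcup_{n\ge0}(7/3)^n\,[22,\tfrac{77}3]\qquad\text{and}\qquad\bigcup_{n\ge0}(7/3)^n\,[32,\tfrac{112}3],
\]
respectively. These sets are a positive distance apart on the logarithmic scale.

We now restore the errors. The scales $R_j$ of the successive phases grow geometrically. By induction, $|Q_{u_1}-Q_{u_2}|$ and the queues left on the active side are $O(R_j^{7/8})$ at the end of phase $j$. So phase $j$ contributes a relative error $O(R_j^{-1/8})$ to the next scale. Summing over $j$, we find that with probability $1-O(r^{-1/2})$ all switching times have relative error $O(r^{-1/8})$. For large $r$ the $V$-phases of the two forks then never overlap, and $\tau=\infty$.
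\end{proof}

\end{document}
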